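\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,total={6in,9in}]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{example}[lemma]{Example}

\title{Sharp Lefschetz Theorems for Connected Sums of Graded Artinian Gorenstein Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iarrobino, McDaniel and Seceleanu gave sufficient conditions for a connected sum $A\#_TB$ of graded Artinian Gorenstein algebras to have the weak or the strong Lefschetz property. We find the exact range of socle degrees in which the weak property is inherited. Among surjections $B\to T$ with zero Euler class, we characterize those for which a generally oriented connected sum with $B$ always preserves the strong property. We show that free extensions preserve it for every orientation and Euler class, which extends the known theorem on cohomological blow ups. For binomial Macaulay dual generators, we determine which supports force the Lefschetz properties.
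\end{abstract}

\section{Introduction.}

Fix oriented graded Artinian Gorenstein (AG) algebras $A$ and $B$ of socle degree $d$, with surjections $\pi_A,\pi_B$ onto an oriented AG algebra $T$ of socle degree $k<d$. These maps have Thom classes $\tau_A,\tau_B$ of degree $d-k$, whose images in $T$ are called the \emph{Euler classes}. When the Euler classes agree, the connected sum
$$A\#_TB=(A\times_TB)/\langle(\tau_A,\tau_B)\rangle$$
of H. Ananthnarayan, L. Avramov and W.F. Moore \cite{AAM} is defined, and it is AG of socle degree $d$. If $d>2k$, both Euler classes are zero.

A. Iarrobino, C. McDaniel and A. Seceleanu \cite{IMS} studied how the weak and strong Lefschetz properties (WLP and SLP) behave under this operation. They proved that $A\#_TB$ has the WLP if $A$ and $B$ have the SLP and $k<\lfloor\frac{d-1}{2}\rfloor$ \cite[Theorem 3]{IMS}. They also proved, over an algebraically closed field, that it has the SLP if $A$ and $T$ do, the Euler class is zero, and $B=T[x]/(x^{d-k+1})$ \cite[Theorem 2]{IMS}. With P. Macias Marques and J. Watanabe they extended the second result to all cohomological blow ups \cite[\S8]{IMMSW}. These are the connected sums with $B=T[x]/(xf(x))$, for a monic homogeneous $f$ of degree $d-k$ \cite[\S5]{IMMSW}.

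Our first theorem settles the question for the WLP for every pair $(d,k)$ with $d\geq3$.

\begin{theoremA}\label{thm:W}
\begin{enumerate}[(a)]
\item Suppose that $A$ and $B$ have the WLP. If $k<\lfloor d/2\rfloor$, then $A\#_TB$ has the WLP. If $k<d/2$, then $A\times_TB$ has the WLP. This holds over any infinite field.
\item Whenever $d\geq3$ and $\lfloor d/2\rfloor\leq k<d$, there are $A,B,T$, all with the SLP, for which $A\#_TB$ is standard graded and fails the WLP.
\end{enumerate}
\end{theoremA}

Part (a) refines the argument of \cite{IMS}: it weakens the hypothesis on $A$ and $B$, and gains one value of $k$ for the connected sum when $d$ is even. Failures with $d=2k+1$ appear in \cite[Proposition 5.22]{IMS} and \cite[Example 3.5]{ADF}.

For the SLP, no bound on $k$ can help once $T\neq\F$ and $d\geq k+2$ (Corollary \ref{cor:worst}). The right question is which summands $B$ preserve the SLP. If the Euler class of $\pi_B$ is zero, we can form the $B$-module
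$$B^\circ=\ker(\pi_B)/(\tau_B).$$
We say that it has the SLP if, for some $\ell\in B_1$, the maps $\ell^{d-2i}\colon B^\circ_i\to B^\circ_{d-i}$ are bijective for all $i\leq d/2$. With zero Euler classes we may also multiply the orientation of $B$ by any $\lambda\in\F^\times$. We write $A\#_T^\lambda B$ for the resulting connected sum.

\begin{theoremA}\label{thm:S}
Let $\pi_B\colon B\to T$ have Euler class zero. Assume that $T$ is a quotient of some AG algebra of socle degree $d$ with the SLP, as happens if $B$ or $T$ has the SLP. The following are equivalent.
\begin{enumerate}[(a)]
\item $B^\circ$ has the SLP.
\item For every $A$ with the SLP and every $\pi_A$ with Euler class zero, $A\#_T^\lambda B$ has the SLP for all but finitely many $\lambda$.
\item For every such $A$ and $\pi_A$, the algebra $A\#_T^\lambda B$ has the SLP for at least one $\lambda$.
\end{enumerate}
\end{theoremA}

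Exceptional values of $\lambda$ do occur, even for standard graded sums (Example \ref{ex:perazzo}). They disappear, along with the condition on the Euler class, for free extensions in the sense of T. Harima and J. Watanabe \cite{HW2}.

\begin{theoremA}\label{thm:F}
Suppose that $T$ is a graded subalgebra of $B$ on which $\pi_B$ is the identity, and that $B$ is a free $T$-module. If $A$, $T$ and the fiber $E=B/T_+B$ have the SLP, then every connected sum $A\#_TB$ along $\pi_B$ has the SLP.
\end{theoremA}

The blow up theorems of \cite{IMS,IMMSW} concern the fiber $E=\F[x]/(x^{d-k+1})$.

Finally we turn to the monomial case. N. Altafi et al.\ ask which AG algebras $A_F$ with a binomial dual generator $F$ have the Lefschetz properties \cite[Open Problem (2)]{ADM}. Write $F=g(m_1-m_2)$, where $g,m_1,m_2$ are monomials and $m_1,m_2$ are coprime of the same positive degree. For $r=1,2$, let $g_r$ be the part of $g$ in the variables of $m_r$. Let $e_r$ be the degree of $m_r$ in the variables that do not divide $g$.

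\begin{theoremA}\label{thm:B}
Let $F=g(m_1-m_2)$ have degree $d$.
\begin{enumerate}[(a)]
\item If, for $r=1$ or $r=2$, the monomial $m_r$ is a power of a variable or $e_r>\deg g_r$, then $A_F$ has the SLP.
\item If $\deg g<\lfloor d/2\rfloor$, then $A_F$ has the WLP.
\item Suppose $d=2\deg g+1$. Suppose also that, for both $r$, we have $m_r=Z_r^{b_r}\mu_r$, where $Z_r$ is a variable, $Z_r\nmid\mu_r$, $\mu_r\nmid g$ and $Z_r^{\deg\mu_r}\mid g$. Then $A_F$ fails the WLP.
\end{enumerate}
\end{theoremA}

The pure power case of (a) contains the SLP in codimension three \cite{ADF}, the SLP for binomial complete intersections \cite{Shi,DM}, and parts (2)--(4) of the Main Theorem of \cite{ADM}. It upgrades part (2) of that theorem from the WLP to the SLP. Part (b) improves \cite[Theorem 3.4]{ADF} in even degree. Parts (a) and (c) together determine which supports of $g,m_1,m_2$ force the Lefschetz properties (Corollary \ref{cor:supp}). Part (c) also confirms a prediction of \cite{ADF} (Example \ref{ex:ADF}). We do not obtain a classification of all binomials by their exponents.

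{\it The plan of the paper is the following.} Section \ref{sec:pre} collects known facts. Section \ref{sec:def} measures the failure of the SLP in a connected sum and constructs the worst summands. Theorems \ref{thm:W}--\ref{thm:F} are proved in Section \ref{sec:LP}, and Theorem \ref{thm:B} in Section \ref{sec:bin}.

\paragraph{Notation.} The field $\F$ has characteristic zero, except in Theorem \ref{thm:W}(a). Algebras are commutative, graded and connected. They are standard graded, with the possible exception of fibered products and connected sums; the proof of Theorem \ref{thm:F} does not use this assumption. We put $h_M(i)=\dim M_i$ and
$$c=d-k,\qquad K_A=\ker\pi_A,\qquad K_B=\ker\pi_B,\qquad D=A\times_TB,\qquad C=A\#_TB.$$
A polynomial ring $Q$ acts on its divided power dual by contraction, and dual monomials are multiplied by adding exponents. For a dual form $F$ we write $\langle F\rangle=Q\circ F$ and $A_F=Q/\Ann(F)$. For a dual monomial $m$, we write $m^*\in Q$ for the monomial with the same exponents.

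\section{Preliminaries.}\label{sec:pre}

\subsection{Gysin maps and connected sums.}
We follow \cite[\S\S2--3]{IMS}. The Gysin map $\iota_A\colon T\to A$ is defined by
$$\int_A\iota_A(t)a=\int_Tt\,\pi_A(a)\qquad(a\in A).$$
It is injective, $A$-linear and of degree $c$. We have $\iota_A(1)=\tau_A$, and the image of $\iota_A$ is $(\tau_A)=K_A^\perp$. Put $\iota=(\iota_A,\iota_B)\colon T\to D$. Then $C=D/\iota T$, and $C$ is oriented by
$$\varphi(a,b)=\int_Aa-\int_Bb.$$
If $\tau_B\in K_B$, the equality $K_B^\perp=(\tau_B)$ shows that $\int_B$ induces a perfect pairing $B^\circ_i\times B^\circ_{d-i}\to\F$.

\begin{fact}[{\cite[Theorem 1 and its proof]{IMS}}]\label{fact:dual}
Let $F,G$ be linearly independent forms of degree $d$. Suppose that $\tau\circ F=\tau\circ G=H\neq0$ for a homogeneous $\tau\in Q$ of positive degree, and that $\langle F\rangle\cap\langle G\rangle=\langle H\rangle$. Then both Thom classes are represented by $\tau$, and $A_F\#_{A_H}A_G\cong A_{F-G}$. Every connected sum has this form, with $Q$ any graded polynomial ring mapping onto $D$.
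\end{fact}

\begin{lemma}\label{lem:std}
Let $D'$ be the subalgebra of $D$ generated by $D_1$. If $D'$ contains $(a,0)$ for all $a$ in a generating set of the ideal $K_A$, then $D$ and $C$ are standard graded.
\end{lemma}
\begin{proof}
The space $D_1$ maps onto $A_1$ and $B_1$, so $D'$ maps onto $A$ and $B$. The first surjection gives $D'\supseteq(K_A,0)=\ker(D\to B)$. The second then gives $D'=D$.
\end{proof}

\subsection{Lefschetz forms.}
Let $M$ be a finite-dimensional graded module with a perfect symmetric invariant pairing $M_i\times M_{n-i}\to\F$. We call $n$ its \emph{weight}. For a linear form $\ell$ and $i\leq n/2$, the \emph{Lefschetz form} on $M_i$ is
$$(v,w)\mapsto\langle\ell^{n-2i}v,w\rangle.$$
We call $\ell$ \emph{strong Lefschetz} if all these forms are nondegenerate, that is, if all the maps $\ell^{n-2i}\colon M_i\to M_{n-i}$ are bijective. For an AG algebra, the existence of such an $\ell$ is the usual SLP.

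The condition on $\ell$ is Zariski open, and the SLP is unaffected by field extension. Since $D_1$ maps onto $A_1$ and $B_1$, the components $\ell_A,\ell_B$ of a general $\ell\in D_1$ are general.

\begin{fact}[{\cite[Chapter 3]{book}}]\label{fact:CG}
If $\ell$ and $\ell'$ are strong Lefschetz on $M$ and $M'$, then $\ell\otimes1+1\otimes\ell'$ is strong Lefschetz on $M\otimes M'$. In particular, the sum of the variables is strong Lefschetz on a monomial complete intersection.
\end{fact}

\begin{fact}[{\cite[Proposition 2.1]{MMN}}]\label{fact:mid}
If $\ell$ is a weak Lefschetz element of a standard graded AG algebra $A$ of socle degree $d$, then $\ell\colon A_j\to A_{j+1}$ is injective for $j\leq\lfloor\frac{d-1}2\rfloor$ and surjective for $j\geq\lfloor\frac d2\rfloor$.
\end{fact}

The next fact is the Hodge--Riemann relations for a product of projective spaces \cite[\S3.3]{Huy}.

\begin{fact}\label{fact:HR}
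Let $Y$ be a monomial complete intersection over $\R$ of socle degree $n$. Let $\ell$ be the sum of the variables, and orient $Y$ so that $\int_Y\ell^n>0$. For $i\leq n/2$, the Lefschetz form on $Y_i$ has signature $\sum_{j=0}^i(-1)^j(h_Y(j)-h_Y(j-1))$.
\end{fact}

\section{The Defect of a Connected Sum.}\label{sec:def}

The failure of the SLP in $C$ is governed by maps between graded pieces of $T$.

\begin{proposition}\label{prop:defect}
Let $0\leq i\leq d/2$ and $s=d-2i$. Let $\ell\in D_1$ be such that $\ell_A^s\colon A_i\to A_{d-i}$ and $\ell_B^s\colon B_i\to B_{d-i}$ are bijective. Define
$$\Theta_A=\pi_A\circ\ell_A^{-s}\circ\iota_A\colon T_{k-i}\to T_i,$$
and define $\Theta_B$ in the same way. Then
$$\dim\ker(\ell^s\colon C_i\to C_{d-i})=h_T(i)-h_T(d-i)-\rank(\Theta_A-\Theta_B).$$
\end{proposition}
\begin{proof}
A pair $v\in A_i\oplus B_i$ satisfies $\ell^sv\in\iota T$ exactly when $v=(\ell_A^{-s}\iota_At,\ell_B^{-s}\iota_Bt)$ for some $t\in T_{k-i}$, and this $t$ is unique. The pair lies in $D$ exactly when $\Theta_At=\Theta_Bt$. The kernel in question is therefore the quotient of a copy of $\ker(\Theta_A-\Theta_B)$ by $(\iota T)_i$. By duality in $T$ we have $h_T(k-i)=h_T(i)$ and $\dim(\iota T)_i=h_T(i-c)=h_T(d-i)$.
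\end{proof}

We now construct algebras with $\Theta=0$. Let $S$ be an oriented AG algebra of socle degree $d$. Adjoin an element $\eps$ of degree zero with $\eps^2=0$, and put
$$S^\eps=(S\oplus\eps S_+)/S_d,\qquad \int_{S^\eps}(a+\eps a')=\int_Sa'.$$
This is the idealization of $S/S_d$ by its canonical module, a construction that R. Stanley \cite{St} used to produce nonunimodal Gorenstein sequences.

\begin{lemma}\label{lem:eps}
Suppose that $S$ has the SLP, and let $\rho\colon S\to T$ be a surjection with Gysin map $\iota_S$. Then $A=S^\eps$ is a standard graded AG algebra of socle degree $d$ with the SLP. The surjection $\pi_A(a+\eps a')=\rho(a)$ has Gysin map $\iota_A=\eps\,\iota_S$, and its Euler class is zero.
\end{lemma}
\begin{proof}
We have $A_0=\F$, $A_d=\eps S_d$, and $A_i=S_i\oplus\eps S_i$ for $0<i<d$. In the last range the pairing is $\int_S(ab'+a'b)$, which is perfect. So $A$ is AG, and it is generated by $S_1$ and $\eps S_1$.

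Let $\ell$ be strong Lefschetz on $S$. For $0<i\leq d/2$, multiplication by $(\ell+\eps\ell)^{d-2i}$ on $A_i$ is block triangular, with both diagonal blocks equal to $\ell^{d-2i}$. Also $(\ell+\eps\ell)^d=d\,\eps\ell^d\neq0$. Hence $A$ has the SLP. Finally,
$$\int_A\eps\,\iota_S(t)(a+\eps a')=\int_S\iota_S(t)a=\int_Tt\rho(a).$$
Thus $\iota_A=\eps\,\iota_S$, and $\pi_A$ kills its image.
\end{proof}

We shall use repeatedly that, if $\ell_A=\ell_S+\eps\ell'\in A_1$, then
\begin{equation}\label{eq:eps}
\ell_A\cdot\eps a=\eps\,\ell_Sa\quad\text{and}\quad\eps a\in K_A\qquad(a\in S_+).
\end{equation}

\begin{corollary}\label{cor:worst}
Suppose that $T$ has the SLP and $d\geq3$. If $A$ and $B$ have the SLP, then for general $\ell$ and $0<i<d/2$,
$$\dim\ker(\ell^{d-2i}\colon C_i\to C_{d-i})\leq h_T(i)-h_T(d-i).$$
For every such $T$ and every $d>k$, there are $A,B$ with the SLP for which $C$ is standard graded and equality holds for all these $i$. In particular, this $C$ fails the SLP if $T\neq\F$ and $d\geq k+2$.
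\end{corollary}
\begin{proof}
The bound follows from Proposition \ref{prop:defect}. For equality, take $S=T[x]/(x^{c+1})$ and $A=B=S^\eps$. By \eqref{eq:eps}, $\ell_A^{-s}\iota_At=\eps\,\ell_S^{-s}\iota_St\in K_A$ for $t\in T_{k-i}$. So $\Theta_A=0$, and likewise $\Theta_B=0$. The ideal $K_A$ is generated by the linear forms $x$ and $\eps S_1$, so Lemma \ref{lem:std} applies. For the last claim take $i=1$.
\end{proof}

\section{Lefschetz Properties.}\label{sec:LP}

\subsection{The strong Lefschetz property.}
Both positive results below are perturbation arguments. They are in the spirit of the degenerations used for blow ups in \cite{IMS,IMMSW}, but we degenerate the Lefschetz forms instead of the algebras. Throughout, $s=d-2i$.

\begin{proof}[Proof of Theorem \ref{thm:S}]
Put $C^\lambda=A\#_T^\lambda B$. It is the quotient of $D$ by the pairs $(\iota_At,\lambda^{-1}\iota_Bt)$, and it is oriented by $\int_A-\lambda\int_B$. The kernel of $D\to A$ is $(0,K_B)$, so
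$$h_{C^\lambda}(i)=h_A(i)+h_{B^\circ}(i).$$

(a)$\Rightarrow$(b). Choose $\ell\in D_1$ with $\ell_A$ strong Lefschetz on $A$ and $\ell_B$ strong Lefschetz on $B^\circ$. Fix $i\leq d/2$. Take elements of $D_i$ lifting a basis of $A_i$, followed by elements $(0,b)$ whose components $b\in K_B$ lift a basis of $B^\circ_i$. On these $h_{C^\lambda}(i)$ elements, the Lefschetz form of $C^\lambda$ has Gram matrix
$$\begin{pmatrix}\Gamma_A-\lambda\Gamma_1&-\lambda\Gamma_2\\-\lambda\Gamma_2^{t}&-\lambda\Gamma^\circ\end{pmatrix}.$$
Here the $\Gamma$'s do not depend on $\lambda$, and $\Gamma_A,\Gamma^\circ$ are the Gram matrices of the Lefschetz forms of $A$ and $B^\circ$. Dividing the lower rows by $\lambda$ and setting $\lambda=0$ leaves a nonsingular block triangular matrix. The determinant is therefore a nonzero polynomial in $\lambda$. Away from its roots, the Lefschetz form on $C^\lambda_i$ is nondegenerate.

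(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Since $B^\circ_0=0$, only the degrees $0<i<d/2$ matter, and we may assume $d\geq3$. Let $S$ be an AG algebra of socle degree $d$ with the SLP that maps onto $T$, and take $A=S^\eps$. Choose $\lambda$ such that $C^\lambda$ has the SLP. A general $\ell\in D_1$ is strong Lefschetz on $C^\lambda$, and the component $\ell_S$ of $\ell_A$ is strong Lefschetz on $S$.

Let $b\in(K_B)_i$ satisfy $\ell_B^sb=\iota_Bt$ for some $t$. Put $a=\lambda\eps\,\ell_S^{-s}\iota_St$. By \eqref{eq:eps}, $(a,b)\in D_i$ and
$$\ell^s(a,b)=(\iota_A(\lambda t),\lambda^{-1}\iota_B(\lambda t)),$$
which is zero in $C^\lambda$. Hence $(a,b)$ is zero in $C^\lambda$, and so $b\in(\tau_B)$. Thus $\ell_B^s$ is injective on $B^\circ_i$, and it is bijective by duality.
\end{proof}

\begin{example}
Suppose that the Euler class is zero and $K_B=(f)$ is principal. Then $(\tau_B)=(0:f)$, and $B^\circ$ is a shift of the AG algebra $B/(0:f^2)$, or is zero. So condition (a) is the SLP for that algebra. For instance, it holds for $\F[u]/(u^{d+1})\to\F[u]/(u^{k+1})$ whenever $d>2k$.
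\end{example}

\begin{example}[An exceptional orientation]\label{ex:perazzo}
Let $P=UY^2+X_1YZ+X_2Z^2$ be Perazzo's cubic, whose Hessian vanishes. Take $F=U^3+P$, $G=U^3$, $H=U$ and $\tau=u^2$ in Fact \ref{fact:dual}. The Hessian of $F$ is a nonzero multiple of $UZ^4$, so $A=A_F$ has the SLP by the Hessian criterion \cite[Theorem 3.76]{book}. For $B=A_G$ we have $B^\circ=0$. Yet $A\#^1_TB=A_P$ fails the SLP. So ``all but finitely many'' cannot be replaced by ``all'' in Theorem \ref{thm:S}. Compare the blow downs in \cite[\S8]{IMMSW}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:F}]
The fiber $E$ is AG \cite[Corollary 3.3.15]{BH}. Its socle degree is $c$, since the Hilbert series of $B$ is the product of those of $T$ and $E$. Define $\tr\colon B\to T$ by
$$\int_Tt\,\tr(b)=\int_Btb\qquad(t\in T).$$
This map is $T$-linear of degree $-c$, so $\tr(T)=0$. Moreover $\tr(\tau_B)=1$. Reducing $\tr$ modulo $T_+$ thus gives an orientation $\int_E$. The module $E^\circ=E_+/E_c$ has weight $c$, and it inherits the SLP from $E$.

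{\it Step 1: a basis of $C$.} Let $e\in T$ be the common Euler class, and put $\theta=\tau_B-e$. Then $\theta\in K_B$ and $\tr\theta=1$. With $N=K_B\cap\ker(\tr)$, we get decompositions of $T$-modules
$$B=T\oplus K_B,\qquad K_B=N\oplus T\theta.$$
So $N$ is free. It has a homogeneous basis $\{n_\mu\}$, with degrees $0<j_\mu<c$, that maps to a basis of $E^\circ$.

Put $\hat A=\{(a,\pi_Aa):a\in A\}$, so that $D=\hat A\oplus(0,K_B)$. We have $\iota(t)=(\iota_At,te)+(0,t\theta)$, and the first summand lies in $\hat A$. Therefore $C\cong\hat A\oplus N$ as graded vector spaces. For $z\in\F^\times$, a basis of $C_i$ consists of a basis of $\hat A_i$ together with the elements $(0,z^{2j_\mu-c}\,tn_\mu)$, where $t$ runs through a basis of $T_{i-j_\mu}$.

{\it Step 2: the Gram matrix.} Choose $\ell_A$ strong Lefschetz on $A$ such that $\ell_T=\pi_A\ell_A$ is strong Lefschetz on $T$. Choose $x\in(K_B)_1\cong E_1$ strong Lefschetz on $E$, and put $\ell=(\ell_A,\ell_T+z^2x)$. For $b,b'\in B_i$,
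\begin{equation}\label{eq:exp}
\int_B(\ell_T+z^2x)^sbb'=\sum_{p=0}^s\binom spz^{2p}\int_T\ell_T^{s-p}\tr(x^pbb').
\end{equation}
We evaluate this on the $B$-components of the basis elements.
\begin{itemize}
\item For two elements of $\hat A$, only terms with $p\geq c$ survive. So \eqref{eq:exp} is divisible by $z^{2c}$.
\item For an element of $\hat A$ and $z^{2j_\mu-c}tn_\mu$, only terms with $p\geq c-j_\mu$ survive. So \eqref{eq:exp} is divisible by $z^c$.
\item For $z^{2j_\mu-c}tn_\mu$ and $z^{2j_\nu-c}t'n_\nu$, the $p$-th term carries the factor $z^{2r}$, where $r=p+j_\mu+j_\nu-c$ is the degree of $\tr(x^pn_\mu n_\nu)$. It vanishes for $r<0$. For $r=0$ it equals $\binom sp\int_T\ell_T^{s-p}tt'\int_Ex^pn_\mu n_\nu$.
\end{itemize}
Hence the Gram matrix of the Lefschetz form on $C_i$ is polynomial in $z$. At $z=0$ it is block diagonal. One block is the Lefschetz form of $\ell_A$ on $A_i$. The other is minus the Lefschetz form of $\ell_T+x$ on $(T\otimes E^\circ)_i$, which is nondegenerate by Fact \ref{fact:CG}. So $\ell$ is strong Lefschetz on $C$ for all but finitely many $z$.
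\end{proof}

\subsection{The weak Lefschetz property.}
In this subsection, $m=\lfloor d/2\rfloor$ and $j=\lfloor\frac{d-1}2\rfloor=d-m-1$.

\begin{proof}[Proof of Theorem \ref{thm:W}(a)]
Choose $\ell\in D_1$ with both components weak Lefschetz. Since $D\subseteq A\oplus B$, Fact \ref{fact:mid} shows that $\ell\colon D_i\to D_{i+1}$ is injective for $i\leq j$. For $i>k$ we have $D_i=A_i\oplus B_i$. So the same map is surjective for $i\geq\max(m,k+1)$. If $k<d/2$, then $k\leq j$ and the two ranges cover all $i$. This proves the claim for $D$.

If $k<m$, then $c>j+1$, so $C_i=D_i$ for $i\leq j+1$. Thus $\ell\colon C_i\to C_{i+1}$ is injective for $i\leq j$. It is surjective for $i\geq m$, because $C$ is a quotient of $D$. Again all $i$ are covered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}(b)]
{\it Case 1: $k\leq2j$.} Put $p=\lceil k/2\rceil$ and $q=\lfloor k/2\rfloor$, so that $q\leq p\leq j$. Let
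$$T=\frac{\F[u,v]}{(u^{p+1},v^{q+1})},\qquad S=\frac{\F[u,v]}{(u^{p+c+1},v^{q+1})},\qquad S'=\frac{\F[u,v]}{(u^{p+1},v^{q+c+1})}.$$
Take $A=S^\eps$ and $B=(S')^\eps$. These have the SLP and zero Euler classes, by Lemma \ref{lem:eps}. The ideal $K_A$ is generated by $\eps S_1$ and $u^{p+1}$, and $(u^{p+1},0)=(u,u)^{p+1}$ in $D$. By Lemma \ref{lem:std}, $D$ and $C$ are standard graded.

We have $h_S(j)=h_S(j+1)=q+1$ and $h_{S'}(j)=h_{S'}(j+1)=p+1$. So for general $\ell\in D_1$, the maps $\ell_S\colon S_j\to S_{j+1}$ and $\ell_{S'}\colon S'_j\to S'_{j+1}$ are bijective. For $t\in T_{k-m}$ put
$$w(t)=(\eps\,\ell_S^{-1}\iota_St,\ \eps\,\ell_{S'}^{-1}\iota_{S'}t)\in D_j.$$
By \eqref{eq:eps}, $\ell\,w(t)=\iota(t)$. Since $0\leq k-m\leq q$, the elements $w(t)$ form a space of dimension $h_T(k-m)=k-m+1$. On the other hand, $(\iota T)_j$ has dimension $h_T(k-m-1)=k-m$. So $\ell\colon C_j\to C_{j+1}$ is not injective, and $C$ fails the WLP by Fact \ref{fact:mid}.

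{\it Case 2: $d$ is even and $k=d-1$.} We blow up both summands of a smaller example. Since $d\geq4$, Case 1 provides an example whose base has socle degree $d-2$. Present it by $F,G,H,\tau$ as in Fact \ref{fact:dual}, over a standard graded ring $Q$. Its Euler class is zero, which means that $\tau\circ H=0$. With a new variable $X$, put
$$\tilde F=F+X^2H,\qquad\tilde G=G+X^2H.$$
Fact \ref{fact:dual}, applied to $F$, $-X^2H$ and $\tau-x^2$, exhibits $A_{\tilde F}$ as a connected sum of $A_F$ and $A_H[x]/(x^3)$. So $A_{\tilde F}$ has the SLP by Theorem \ref{thm:F}, and so does $A_{\tilde G}$.

We have $x\circ\tilde F=x\circ\tilde G=XH$. We claim that $\langle\tilde F\rangle\cap\langle\tilde G\rangle=\langle XH\rangle$. An element of the intersection has the form
$$f\circ F+X^2(f\circ H)+w=f'\circ G+X^2(f'\circ H)+w',$$
with $f,f'\in Q$ and $w,w'\in\langle XH\rangle$. The terms free of $X$ give $f\circ F-f'\circ G\in\langle H\rangle$. Hence $f\circ F\in\langle F\rangle\cap\langle G\rangle=\langle H\rangle$. Then $f\circ H=\tau\circ(f\circ F)=0$, because $\tau$ kills $\langle H\rangle$. This proves the claim.

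By Fact \ref{fact:dual}, $A_{\tilde F}\#_{A_{XH}}A_{\tilde G}\cong A_{F-G}$, which is standard graded and fails the WLP. The base $A_{XH}=A_H[x]/(x^2)$ has the SLP and socle degree $d-1$.
\end{proof}

\section{Binomial Macaulay Dual Generators.}\label{sec:bin}

\subsection{A criterion for pencils.}
A binomial need not define a connected sum of its two monomials \cite[Proposition 4.19]{IMS}. We therefore extend the perturbation argument of Theorem \ref{thm:S}.

Let $U,V$ be oriented AG algebras of socle degrees $d_U,d_V$. Let $\sigma\in U_c$ and $\tau\in V_c$ be nonzero, with $c\geq1$. For $r\geq1$ put
$$P_r=\frac{(0:\tau^r)}{(0:\tau^{r-1})+\tau(0:\tau^{r+1})}.$$
These are the central simple modules of Harima and Watanabe \cite{HW1}, formed here for an element $\tau$ that need not be linear. Since $(0:\tau^r)^\perp=\tau^rV$, the radical of the form $\int_V\tau^{r-1}vw$ on $(0:\tau^r)$ is the displayed denominator. So $P_r$ has a perfect pairing of weight $d_V-(r-1)c$.

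\begin{proposition}\label{prop:pencil}
Suppose that $V/(0:\tau)$, the nonzero algebras $U/(0:\sigma^r)$ for $r\geq0$, and the modules $P_r$ for $r\geq1$ all have the SLP. Then
$$C_\lambda=(U\otimes V)/(0:\tau-\lambda\sigma)$$
has the SLP for all but finitely many $\lambda\in\F$.
\end{proposition}
\begin{proof}
The algebra $C_\lambda$ is AG of socle degree $d=d_U+d_V-c$, with orientation $v\mapsto\int(\tau-\lambda\sigma)v$. Let $\ell$ be a general linear form of $U\otimes V$.

For $r\geq1$, choose a graded subspace $W^{(r)}\subseteq(0:\tau^r)$ that maps isomorphically onto $P_r$. The Jordan decomposition for $\tau$ gives $(0:\tau)=\bigoplus_{r\geq1}\tau^{r-1}W^{(r)}$. Let $W^{(0)}$ be a graded complement of $(0:\tau)$ in $V$, and let $U^{(r)}$ be a graded complement of $(0:\sigma^r)$ in $U$. Put $\gamma_0=1$, and put $\gamma_r=\sum_{a=0}^{r-1}\tau^{r-1-a}(\lambda\sigma)^a$ for $r\geq1$. Then
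\begin{equation}\label{eq:tel}
(\tau-\lambda\sigma)\,\gamma_ruw=-\lambda^r\sigma^ruw\qquad(r\geq1,\ u\in U,\ w\in W^{(r)}).
\end{equation}
The spaces $\gamma_r(U\otimes W^{(r)})$, $r\geq0$, span $U\otimes V$ when $\lambda=0$, and hence for all but finitely many $\lambda$. By \eqref{eq:tel}, $\gamma_ruw$ is zero in $C_\lambda$ if $\sigma^ru=0$. So, for these $\lambda$, the algebra $C_\lambda$ is spanned by the spaces
$$L^{(r)}=\gamma_r(U^{(r)}\otimes W^{(r)}),\qquad r\geq0.$$

Fix $i\leq d/2$ and homogeneous bases of the $U^{(r)}$ and $W^{(r)}$. Form the Gram matrix of the Lefschetz form on the resulting elements $\gamma_ruw$ of degree $i$. By \eqref{eq:tel} and symmetry, its $(r,r')$ block is divisible by $\lambda^{\max(r,r')}$. Divide the $r$-th row of blocks by $\lambda^r$ and set $\lambda=0$. The result is block triangular.

Its $(0,0)$ block is the Lefschetz form of $U\otimes V/(0:\tau)$ in degree $i$. For $r\geq1$, its $(r,r)$ block has entries
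$$-\int\ell^{d-2i}\sigma^r\tau^{r-1}uu'ww'.$$
This is minus the Lefschetz form, in degree $i-(r-1)c$, of the module $U/(0:\sigma^r)\otimes P_r$, whose weight is $d-2(r-1)c$. All diagonal blocks are nonsingular by Fact \ref{fact:CG}. So the Gram determinant of our spanning set is a nonzero polynomial in $\lambda$, and the result follows.
\end{proof}

\subsection{The monomial case.}
To verify the hypothesis on $P_1$ we use positivity.

\begin{lemma}\label{lem:HR}
Let $V=V'\otimes W$ be a tensor product of real monomial complete intersections. Let $V$ have socle degree $n$ and $W$ socle degree $e$, and let $\ell$ be the sum of all the variables. Let $K\subseteq V$ be a homogeneous ideal containing $W_+$. If $i<e$ and $i\leq n/2$, then the Lefschetz form on $V_i$ is nondegenerate on $K_i$.
\end{lemma}
\begin{proof}
The form is nondegenerate on $V_i$, so it suffices to show that it is definite on $K_i^\perp$. This is clear for $i=0$. Assume $i\geq1$, so that $e\geq2$.

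Let $w$ be the sum of the variables of $W$. The pairing of $W$ is perfect on the subalgebra $\R[w]\cong\R[w]/(w^{e+1})$. The orthogonal complement $W''$ of this subalgebra is stable under $w$ and lies in $W_+$. Put $Y=V'\otimes\R[w]/(w^{e+1})$. Then $V_i=Y_i\oplus(V'\otimes W'')_i$ is an orthogonal decomposition for the Lefschetz form. The space $K_i$ contains the second summand and also $wY_{i-1}$. So $K_i^\perp$ is contained in the orthogonal complement $Z$ of $wY_{i-1}$ in $Y_i$.

Put $Y'=Y/(0:w^2)=V'\otimes\R[w]/(w^{e-1})$. Since $i-1\leq e-2$, multiplication by $w$ identifies $Y'_{i-1}$, with its Lefschetz form, with $wY_{i-1}$. The first difference of $h_Y$ equals $h_{V'}$ in degrees at most $e$. The first difference of $h_{Y'}$ equals $h_{V'}$ in degrees at most $e-2$. Thus $\dim Z=h_{V'}(i)$, and by Fact \ref{fact:HR} the signature of $Z$ is
$$\sum_{a=0}^i(-1)^ah_{V'}(a)-\sum_{a=0}^{i-1}(-1)^ah_{V'}(a)=(-1)^ih_{V'}(i).$$
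So $Z$ is definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $k=\deg g$ and $c=\deg m_1$.

(a) We may assume that the hypothesis holds for $r=1$. Let
$$V=A_{g_1m_1},\qquad\tau=m_1^*,\qquad U=A_{(g/g_1)m_2},\qquad\sigma=m_2^*.$$
The algebras $U$ and $V$ involve disjoint sets of variables, and $C_\lambda$ has dual generator $gm_2-\lambda gm_1$. Over the algebraic closure, rescaling a variable of $m_1$ gives $C_\lambda\cong A_F$ for every $\lambda\neq0$. So it is enough to check the hypotheses of Proposition \ref{prop:pencil}. The algebras $V/(0:\tau)$ and $U/(0:\sigma^r)$ are monomial complete intersections or zero. It remains to treat the $P_r$.

Suppose that $m_1$ is a power of a variable. Then $V$ is a quotient of $\F[x]$, and each $P_r$ is spanned by consecutive powers of $x$. Their degrees are symmetric about half the weight, because the pairing is perfect. So $x$ is strong Lefschetz on $P_r$.

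Suppose that $e_1>k_1$, where $k_1=\deg g_1$. Write $V=V'\otimes W$, where $W$ involves the variables not dividing $g$. Then $W$ has socle degree $e_1\geq1$. The ideal $K=(0:\tau)$ contains $W_+$, and hence contains $\tau$. Therefore
$$P_1=K/\tau V,\qquad P_2=V/K=A_{g_1},\qquad P_r=0\quad(r\geq3).$$
The module $P_1$ has weight $n=k_1+c$, and $n<2c$ because $k_1<e_1\leq c$. So $(P_1)_i=K_i$ for $i\leq n/2$. If $i>k_1$, then $K_i=V_i$, on which the Lefschetz form of the sum of the variables is nondegenerate. If $i\leq k_1$, that form is nondegenerate on $K_i$ by Lemma \ref{lem:HR}. The lemma applies over $\F$, since the Gram matrices in the monomial basis are rational. Thus $P_1$ has the SLP.

(b) Suppose that $c>k$, as is the case in both (b) and (c). Then $m_1^*\circ gm_2=m_2^*\circ gm_1=0$. Fact \ref{fact:dual}, with $\tau=m_1^*+m_2^*$, gives $A_F=A\#_TB$ for $A=A_{gm_1}$, $B=A_{gm_2}$ and $T=A_g$. The Thom classes are $m_1^*$ and $m_2^*$. Now (b) follows from Theorem \ref{thm:W}(a).

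(c) Here $c=k+1$. Write $\tau_A=z^b\mu$, where $z=Z_1^*$, $b=b_1$ and $\mu=\mu_1^*$. Let $N\geq\deg\mu$ be the exponent of $Z_1$ in $g$. For general $\ell$, write $\ell_A=\alpha z+\ell'$, where $\alpha\neq0$ and $\ell'$ does not involve $z$.

The part of $gm_1$ free of $Z_1$ has degree $k-N+\deg\mu$. Since $b=k+1-\deg\mu>k-N$, we get $\mu(\ell')^b=0$ in $A$. Hence
$$a=\mu\sum_{r=0}^{b-1}\alpha^{-r-1}(-\ell')^rz^{b-1-r}\in A_k$$
satisfies $\ell_Aa=\tau_A$. Also $\pi_A(a)=0$, because $\mu_1\nmid g$.

In the same way there is $a'\in(K_B)_k$ with $\ell_Ba'=\tau_B$. The pair $(a,a')$ is nonzero in $C_k=D_k$, and $\ell(a,a')=\iota(1)$ is zero in $C$. Since $k=\frac{d-1}2$, Fact \ref{fact:mid} shows that $A_F$ fails the WLP.
\end{proof}

\begin{corollary}\label{cor:supp}
Fix finite sets of variables $I_0,I_1,I_2$, with $I_1,I_2$ nonempty and disjoint. Consider the binomials $F=g(m_1-m_2)$ in which $g,m_1,m_2$ have supports $I_0,I_1,I_2$. The following are equivalent.
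\begin{enumerate}[(a)]
\item All the algebras $A_F$ have the SLP.
\item All the algebras $A_F$ have the WLP.
\item For $r=1$ or $r=2$, either $|I_r|=1$ or $I_r\cap I_0=\emptyset$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm:B}(a) gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear. Suppose that (c) fails, and let $n=|I_1|+|I_2|$. For $r=1,2$ choose $Z_r\in I_r\cap I_0$. In $g$, give $Z_1$ and $Z_2$ the exponent $2n$, and give the other variables of $I_0$ the exponent $1$. Let $\mu_r$ be the product of the squares of the variables in $I_r\setminus\{Z_r\}$, and put $b_r=\deg g+1-\deg\mu_r$. Then Theorem \ref{thm:B}(c) applies, so (b) fails.
\end{proof}

\begin{example}
The inequality $e_r>\deg g_r$ in Theorem \ref{thm:B}(a) is sharp. For $a,b\geq1$ and $1\leq e,f\leq a+b$, let
$$F=U^aV^b\,(U^{a+b+1-e}X^e-V^{a+b+1-f}Y^f).$$
If $e>a$ or $f>b$, then $A_F$ has the SLP by part (a). Otherwise it fails the WLP by part (c).
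\end{example}

\begin{example}\label{ex:ADF}
In \cite[Example 3.5]{ADF}, the algebra with dual generator
$$X_1X_2X_5\cdots X_n\,(X_1^{n-2}X_3-X_2^{n-2}X_4)$$
is found to fail the WLP for $4\leq n\leq10$, and the authors predict that it fails for all $n\geq4$. This follows from Theorem \ref{thm:B}(c), with $\mu_1=X_3$ and $\mu_2=X_4$.
\end{example}

\end{document}
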